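\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}
\biboptions{square,comma,sort&compress}
\def\R{\mathbb R}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\E{{\cal E}}
\def\ii{{\bf i}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\cof{\mathop{\rm cof}\nolimits}
\begin{document}

\title{The Monge--Amp\`ere equation in the Wiener algebra: solvability and numerical solution for an arbitrary positive right-hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zheligovsky, Podvigina and Frisch solved the Fourier integral form of the Monge--Amp\`ere equation by iteration, assuming that the fluctuation of the right-hand side is small in the Wiener norm. We remove the smallness condition in all dimensions. If the right-hand side has a positive infimum and is an absolutely convergent Fourier series, or a constant plus an absolutely convergent Fourier integral, then there is a unique normalised solution whose Hessian is of the same kind. The frequencies of the series are arbitrary: quasi-periodic and almost periodic data are admitted without any Diophantine condition. We also determine the spectrum of the linearised operator. It follows that an iteration using only the inverse Laplacian and pointwise determinants converges geometrically for all such data, starting from zero, at a rate independent of the Fourier truncation.
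\end{abstract}

\maketitle

\section{Introduction}

The Monge--Amp\`ere equation (MAE)
\begin{equation}
\det D^2U=f(x),\qquad x\in\R^N,\quad N\ge2,
\label{MA}\end{equation}
describes optimal transport of the density $f$ to a uniform one, and thus underlies the reconstruction of the early Universe \cite{Br03}. Zheligovsky, Podvigina and Frisch \cite{ZPF} rewrote it as an integral equation, with non-negative bounded kernels, for the Fourier transform of $\nabla^2U$. They proved that fixed-point iterations converge to a solution if the Wiener norm of $f/\la f\ra-1$, i.e., the $L_1$ norm of its Fourier transform, is small. For $N=3$ their threshold is $\sqrt3-4/3\approx0.4$. For larger fluctuations they designed algorithms, one of them involving continuation in a parameter, and tested them numerically without a proof of convergence. We show here that positivity of $f$ suffices both for solvability in this class and for convergence of a suitably relaxed iteration.

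The classical theory does not yield such a statement. Convex space-periodic solutions are well understood \cite{Li,CL,JLTT}. The Hessian is continuous if $f$ is H\"older or Dini continuous \cite{Caf,JW}, but it can be unbounded if $f$ is just continuous and positive \cite{Wang}. A function with an absolutely convergent Fourier series need not be Dini continuous, and continuity of the Hessian would not imply absolute convergence anyway. For almost periodic coefficients, even the linear estimates of \cite{AS,AGK} require quantitative almost periodicity. A recent theory of linear elliptic equations in Wiener-type (spectral Barron) spaces \cite{CHYZ} assumes that the leading coefficients are a small perturbation of constants. The nonlinear Wiener lemma of Sun \cite{Sun} concerns maps that are globally strictly monotone on $\ell^2$ and have a bounded gradient; the MAE has neither property.

Among iterative methods, the damped Newton method is known to converge globally on the torus for H\"older continuous positive data \cite{LR,SAK}; each of its steps is an elliptic problem with variable coefficients. Cheaper methods invert only the Laplacian \cite{BFO}. Relaxed Poisson iterations for the Dirichlet problem were analysed by Awanou \cite{Aw}, who proved contraction in a mesh-dependent neighbourhood of a smooth solution, and by K\"ohle et al.\ \cite{KMMT}, who gave contraction estimates for a sufficiently large relaxation weight. Peruso and Sorella \cite{PS} proved local linear convergence of a least-squares splitting near a sufficiently regular two-dimensional solution. The relaxed Poisson step is therefore not new; its linear version is the scheme of Moulinec and Suquet \cite{MS}. What we add is convergence from the zero initial guess for all positive data in the Wiener algebra, in a norm controlling the Hessian, uniformly in the truncation.

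In Section 2 we state the solvability theorem (Theorem 1). In Section 3 we find the spectrum of the linearised operator (Theorem 2). A local compactness property is derived in Section 4, and the proof of Theorem 1 is completed in Section 5. Convergence of the algorithm (Theorem 3) is established in Section 6. A reader interested only in the periodic problem can omit Subsections 5.2--5.5.

\section{The MAE in the Wiener algebra}

\subsection{The Fourier integral form and its linearisation}

Let $\A_0$ be the space of functions
$$g(x)=\int\tilde g(\omega)e^{i\omega\cdot x}d\omega,\qquad\|g\|=\int|\tilde g(\omega)|\,d\omega<\infty.$$
We treat two cases together:

(I) the integral is the Lebesgue integral over $\R^N$;

(S) it is the sum over the non-zero elements of a countable additive group $\Gamma$ that spans $\R^N$.

\noindent Any absolutely convergent trigonometric series is covered by (S), and the periodic problem corresponds to a lattice $\Gamma$. The Wiener algebra $\A$ is obtained by adjoining constants to $\A_0$; the constant term of $g$ is its mean $\la g\ra$. For vectors and matrices, $|\cdot|$ is the Euclidean and the operator norm, respectively. We write $\ii_\omega=\omega/|\omega|$ and $a:h=\sum a_{jk}h_{jk}$.

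Multiplying $U$ by a constant, we may assume $\la f\ra=1$. We seek $U=|x|^2/2+u$, where $\eta=\nabla^2u\in\A_0$ and
\begin{equation}
u=\int\frac{1+i\omega\cdot x-e^{i\omega\cdot x}}{|\omega|^2}\,\tilde\eta(\omega)\,d\omega,\qquad
D^2u=H\eta\equiv\int\ii_\omega\otimes\ii_\omega\,\tilde\eta(\omega)e^{i\omega\cdot x}d\omega.
\label{pot}\end{equation}
Thus $\|H\eta\|=\|\eta\|$, and $u=o(|x|^2)$ at infinity by dominated convergence. For a lattice $\Gamma$, $u$ is periodic up to an affine function. Any function with the Hessian $H\eta$ is called a potential of $\eta$.

The Fourier integral form \cite{ZPF} of (\ref{MA}) is
\begin{equation}
M(\eta)\equiv\det(I+H\eta)=1+\eta+\sum_{m=2}^NM_m(\eta,\dots,\eta)=f,
\label{form}\end{equation}
$$M_m(\zeta_1,\dots,\zeta_m)=\frac1{m!}\int|\ii_{\omega^1}\wedge\dots\wedge\ii_{\omega^m}|^2\prod_{n=1}^m\tilde\zeta_n(\omega^n)e^{i\omega^n\cdot x}d\omega^n.$$
The kernel lies between $0$ and $1/m!$ and vanishes when $\sum\omega^n=0$. Hence $M_m$ is a multilinear map into $\A_0$ of norm at most $1/m!$.

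The derivative of $M$ is $T_\eta\zeta=a:H\zeta$, where $a=\cof(I+H\eta)=I+b$. Differentiating (\ref{form}), we find
$$\xi\cdot b(x)\xi'=\sum_{m=1}^{N-1}\frac1{m!}\int(\ii_{\omega^1}\wedge\dots\wedge\ii_{\omega^m}\wedge\xi)\cdot(\ii_{\omega^1}\wedge\dots\wedge\ii_{\omega^m}\wedge\xi')\prod_{n=1}^m\tilde\eta(\omega^n)e^{i\omega^n\cdot x}d\omega^n.$$
The integrand vanishes if $\sum\omega^n$ equals $0$ or $\xi'$. Consequently,
\begin{equation}
b\in\A_0,\qquad\tilde b(\omega)\omega=0.
\label{adm}\end{equation}
A real symmetric field $a=I+b$ satisfying (\ref{adm}) will be called {\it admissible}. Since cofactor matrices of Hessians are divergence-free, polarisation gives the second-order divergence form \cite{ZPF}
\begin{equation}
M_m(\zeta_1,\dots,\zeta_m)=c:D^2v_1=\sum_{j,k}\partial_j\partial_k(c_{jk}v_1).
\label{div}\end{equation}
Here $v_1$ is any potential of $\zeta_1$, and $c(x)$ is multilinear in $H\zeta_2(x),\dots,H\zeta_m(x)$.

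\subsection{Solution of the MAE for an arbitrary positive r.h.s.}

{\bf Theorem 1.} {\em Let $f\in\A$ be real, $\la f\ra=1$ and $\inf f>0$. In both cases (I) and (S):

$1^\circ$. Equation (\ref{form}) has exactly one real solution $\eta\in\A_0$.

$2^\circ$. The matrix $D^2U=I+H\eta$ is uniformly positive definite.

$3^\circ$. The map $f\mapsto\eta$ is real-analytic in the norm of $\A$.}

\medskip
Conversely, $2^\circ$ implies $\inf f>0$. Thus $M$ is an analytic diffeomorphism from the set of all $\eta$ with a uniformly convex $U$ onto the set of all normalised $f$ with a positive infimum.

Statement $2^\circ$ holds for any real solution. Indeed, $U\to\infty$ at infinity, so $D^2U\ge0$ at a point of minimum. The determinant does not vanish, hence $D^2U>0$ everywhere. The Hessian is bounded and its determinant is at least $\inf f$, so the positivity is uniform.

Uniqueness and $3^\circ$ are derived in Subsection 3.3. Existence is proved by continuation along
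$$f_t=1+t(f-1),\qquad0\le t\le1.$$

\section{The spectrum of the linearised operator}

By a {\it cut-off} we mean the operator $P$ that multiplies the Fourier transform by the indicator of a measurable set; $P=I$ is allowed.

\medskip
{\bf Theorem 2.} {\em Let $a$ be admissible, $T\zeta=a:H\zeta$, and let $[\lambda,\Lambda]$ be the closure of the set $\{\nu\cdot a(x)\nu:\ x\in\R^N,\ |\nu|=1\}$.

$1^\circ$. For every complex $z\notin[\lambda,\Lambda]$ the operator $PT-z$ is invertible in $P\A_0$, and the norm of the inverse has a bound independent of the cut-off $P$.

$2^\circ$. The spectrum of $T$ in $\A_0$ is $[\lambda,\Lambda]$.}

\subsection{Reduction to a symmetric kernel}

Let $\kappa=\omega-\xi$, $r=\min(|\omega|,|\xi|)$ and $r'=\max(|\omega|,|\xi|)$. By (\ref{adm}),
$$\xi\cdot\tilde b(\kappa)\xi=\omega\cdot\tilde b(\kappa)\xi=\omega\cdot\tilde b(\kappa)\omega.$$
Hence $T$ acts in $\A_0$, and the kernel of $T-I$ in the Fourier space ($\xi$ being the input frequency) is $s(\omega,\xi)|\omega|/|\xi|$, where
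$$s(\omega,\xi)=\ii_\omega\cdot\tilde b(\kappa)\ii_\xi,\qquad|s(\omega,\xi)|\le|\tilde b(\kappa)|\,r/r'.$$
The function $s$ is the kernel of $S-I$ for $S=G^*aG$. Here $G$ multiplies the transform of a scalar field by $\ii_\omega$, and $G^*$ takes the scalar product of the transform of a vector field with $\ii_\omega$ and discards the mean.

For $\ell>1$ put $w(r)=\min(\ell,\max(1/\ell,r))$ and $e(r)=r/w(r)$. Both functions are non-decreasing. The Fourier multiplier $W$ with the symbol $w(|\omega|)$ is bounded and invertible, and it commutes with all cut-offs. The kernel of $W^{-1}TW-S$ is $s(\omega,\xi)\,(e(|\omega|)/e(|\xi|)-1)$. Its modulus is at most $|\tilde b(\kappa)|\phi$, where
$$\phi=\frac r{r'}\left(\frac{e(r')}{e(r)}-1\right)\le1-\frac r{r'}.$$
Fix $\kappa\ne0$ and let $\ell$ be large. Note that $r'\ge|\kappa|/2$ and $r'-r\le|\kappa|$. There are three possibilities.
\begin{itemize}
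\item If $r<1/\ell$, then $e(r')=1$ and $e(r)=\ell r$, so $\phi\le2/(\ell|\kappa|)$.
\item If $1/\ell\le r\le r'\le\ell$, then $\phi=0$.
\item If $r'>\ell$, then $\phi\le|\kappa|/\ell$.
\end{itemize}
By dominated convergence,
$$\|W^{-1}TW-S\|\le\int|\tilde b(\kappa)|\sup_\xi\phi\;d\kappa\to0\quad\mbox{as }\ell\to\infty.$$
It is therefore enough to prove $1^\circ$ for $S$ in place of $T$.

\subsection{Bounds for the powers of the symmetric operator}

The next argument adapts Newman's proof of Wiener's lemma \cite{New}. For related results on convolution-dominated matrices and their finite sections, see \cite{Bas,GRS}.

A sufficiently large disc separates $[\lambda,\Lambda]$ from $z$. We can thus choose a complex $c$ such that the normal matrix $d=a-cI$ satisfies $\sup|d|<|z-c|$. In $P\A_0$ we have $PS-c=PG^*dG$. We claim that, for every $\eps>0$,
\begin{equation}
\|(PG^*dG)^n\|\le Cn^k(\sup|d|+2\eps)^n,\qquad n\ge1,
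\label{pow}\end{equation}
with $C$ and $k$ independent of $n$ and $P$. Statement $1^\circ$ then follows from the Neumann series.

Write $d=d_0+d_1$ with $\|d_1\|\le\eps$. In case (S) we take for $d_0$ a trigonometric polynomial. In case (I) we take a constant matrix plus a field $d_2$ with a bounded, compactly supported transform. Put $D=\sup|d|+\eps\ge\sup|d_0|$.

Expand the power into $2^n$ products and consider one with $j$ factors $d_1$. Represent these factors, and the function on which the product acts, as superpositions of plane waves. We then have to estimate the result of applying the following operations, in some order, to a plane wave of unit amplitude: $n-j$ multiplications by $d_0$; $j$ multiplications by plane waves with matrix amplitudes of norm 1; and Fourier multipliers bounded by 1.

In case (S) the result has at most $(n+1)^{k_0}$ harmonics, where $k_0$ is the number of harmonics in $d_0$. Its root mean square is at most $D^{n-j}$. By the Cauchy--Schwarz inequality its norm is at most $(n+1)^{k_0/2}D^{n-j}$.

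In case (I) the result is the sum of a plane wave of amplitude at most $D^{n-j}$ and a square-integrable function. By induction on the number of operations, the latter has $L_2$ norm at most $n\|d_2\|_{L_2}D^{n-j-1}$, and its transform is supported in a ball of radius $Cn$. The $L_1$ norm of this transform is hence at most $Cn^{1+N/2}D^{n-j}$.

In both cases the product has norm at most $Cn^kD^{n-j}\eps^j$. Summation over all products gives (\ref{pow}).

\subsection{Sharpness; uniqueness of solutions}

To prove $2^\circ$, let $h=\nu\cdot a\nu$ and $z=h(x_0)$. Take frequencies $\omega_n\to\infty$ with $\ii_{\omega_n}\to\nu$, belonging to $\Gamma$ in case (S). Let $\varphi\in\A$, and in case (I) let $\varphi\in\A_0$. Denote by $\zeta_n$ the function $\varphi e^{i\omega_n\cdot x}$ less its mean. By dominated convergence,
$$\|\zeta_n\|\to\|\varphi\|,\qquad\|(T-z)\zeta_n\|\to\|(h-z)\varphi\|.$$
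Now take $\varphi=\varphi_0/(h-z-i\eps)$, where $\varphi_0\in\A_0$ and $\varphi_0(x_0)=1$. This choice is permitted by the classical Wiener lemma: an element of $\A$ bounded away from zero is invertible in $\A$ \cite{Rud}. We have $\|\varphi\|\ge1/\eps$ and $\|(h-z)\varphi\|\le\|\varphi_0\|+\eps\|\varphi\|$. Hence $T-z$ is not bounded below. The spectrum is closed, and Theorem 2 is proved.

If $\eta$ and $\eta'$ are real solutions to (\ref{form}), then $\bar a:H(\eta-\eta')=0$, where
$$\bar a=\int_0^1\cof\big(I+H(\eta'+s(\eta-\eta'))\big)ds.$$
This field is admissible and uniformly positive definite, so $\eta=\eta'$ by Theorem 2. Likewise, $T_\eta$ is invertible at any real solution. The inverse function theorem now gives statement $3^\circ$ of Theorem 1 wherever a solution exists. It also shows that the set of $t\in[0,1]$ for which $M(\eta)=f_t$ is solvable is open. This set contains $0$, and it remains to prove that it is closed.

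\section{Local compactness of Hessians}

\subsection{Local Wiener norms}

Let $\B$ be the algebra of Fourier transforms of finite measures, normed by the total variation. It contains $\A$ isometrically. For an open set $O$, let $\B(O)$ be the Banach algebra of restrictions to $O$, with the norm
$$\|g\|_O=\inf\{\|g'\|:\ g'\in\B,\ g'=g\mbox{ in }O\}\ge\sup_O|g|.$$
We use four elementary properties. Balls are denoted by $B_r(x)$, and $B_r=B_r(0)$.

(a) The norm is invariant under all invertible affine changes of the variable.

(b) A smooth function with support in a fixed ball has a norm bounded in terms of finitely many of its derivatives. Hence local estimates can be patched by partitions of unity.

(c) For $g\in\B$, $\|g-g(x)\|_{B_r(x)}\to0$ as $r\to0$, uniformly in $x$. Indeed, for $\chi\in C_0^\infty$ we have $\|\chi(y)(e^{ir\omega\cdot y}-1)\|\le C\min(1,r|\omega|)$, and it suffices to integrate in $\omega$.

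(d) For a bounded convex $O$, $\|v\|_O+\|\nabla v\|_O\le C(\sup_O|v|+\|D^2v\|_O)$. This follows from Taylor's formula with the integral remainder, because dilations do not increase the norm in $\B$.

\medskip
{\bf Lemma 1.} {\em Let $O$ be bounded and convex, and let $a_n$ be symmetric fields with $\|a_n-I\|_O\le1/2$. Suppose that $\|D^2v_n\|_O$ is bounded, $v_n\to0$ uniformly in $O$, and $\|a_n:D^2v_n\|_O\to0$. Then $\|D^2v_n\|_{O'}\to0$ for every $O'\Subset O$.}

\medskip
{\it Proof.} Let $\chi\in C_0^\infty(O)$ and $w_n=\chi v_n$. By (d), $\int|\omega|^2|\tilde w_n|\,d\omega$ is bounded, while $\sup|\tilde w_n|\to0$. Hence $\int(1+|\omega|)|\tilde w_n|\,d\omega\to0$. As $\chi$ is arbitrary, $v_n$ and $\nabla v_n$ tend to zero in $\B(O'')$ for all $O''\Subset O$.

Extend $a_n-I$ to a field $b_n\in\B$ with $\|b_n\|\le2/3$. Then
$$\nabla^2w_n+b_n:D^2w_n=\chi\,a_n:D^2v_n+2\nabla\chi\cdot a_n\nabla v_n+v_n\,a_n:D^2\chi\to0\quad\mbox{in }\B.$$
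Since $\|b_n:D^2w_n\|\le\frac23\|\nabla^2w_n\|$ and $\|D^2w_n\|=\|\nabla^2w_n\|$, this norm tends to zero. Take $\chi=1$ in $O'$. $\square$

\subsection{A blow-up argument}

We need three classical facts on convex solutions to the MAE \cite{Fig,Gut}.

(e) Locally uniform convergence of convex functions implies weak convergence of their Monge--Amp\`ere measures.

(f) A convex function in $\R^N$ whose Monge--Amp\`ere measure is the Lebesgue measure is a quadratic polynomial (the J\"orgens--Calabi--Pogorelov theorem).

(g) Let $U\in C^2(\R^N)$ be convex and $0<f_-\le\det D^2U\le f_+$. Then the sections
$$\Sigma_h(x)=\{y:\ U(x+y)<U(x)+\nabla U(x)\cdot y+h\}$$
are bounded, have volume at most $Ch^{N/2}$, and satisfy $\Sigma_{h/2}(x)\subset\delta\,\Sigma_h(x)$. Here $C$ and $\delta<1$ depend only on $N$ and $f_\pm$.

The next lemma is proved by the blow-up method familiar from the Schauder theory \cite{Sim}, combined with Caffarelli's affine normalisation \cite{Caf}. The method applies in the Wiener norm because of property (a).

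\medskip
{\bf Lemma 2.} {\em Let $U_n$ be convex in $\R^N$, $D^2U_n\in\B$ and $0<f_-\le g_n\equiv\det D^2U_n\le f_+$. Suppose that $U_n\to U$ locally uniformly, and that $g_n$ converge in $\B(O)$ for an open set $O$. Then $D^2U_n\to D^2U$ in $\B(O')$ for every $O'\Subset O$.}

\medskip
{\it Proof.} Fix $\gamma=\gamma(N)\in(0,1/4)$ so small that $\|X\|\le2\gamma$ implies $\|\cof(I+X)-I\|\le1/2$ in any local norm. Put $E_n(x)=(D^2U_n(x))^{-1/2}$ and
$$\varrho_n(x)=\sup\big\{r:\ \|E_n(x)\,D^2U_n\,E_n(x)-I\|_{x+rE_n(x)B_1}\le\gamma\big\}.$$
By (c), each $\varrho_n$ has a positive lower bound on compact sets.

The $U_n$ are locally equi-Lipschitz. For $x$ in a compact set, the sections $\Sigma_1(x)$ of $U_n$ therefore contain a fixed ball. They are convex and of bounded volume, so they have bounded diameters. For $r\le\varrho_n(x)$, Taylor's formula gives $rE_n(x)B_1\subset\Sigma_{r^2}(x)$. By (g), there is $p>0$ such that, on compact sets,
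\begin{equation}
r|E_n(x)|\le Cr^{1/p}\qquad\mbox{for }r\le\min(1,\varrho_n(x)).
\label{diam}\end{equation}

{\it Step 1. If $\varrho_n\ge r_0>0$ on a compact set $F\subset O$, then $D^2U_n\to D^2U$ in $\B(O')$ for a neighbourhood $O'$ of $F$.}

By (\ref{diam}) and the bounds for $g_n$, the matrices $E_n$ and $E_n^{-1}$ are uniformly bounded on $F$. There is thus $s>0$ such that, for $x\in F$, the ball $B_{2s}(x)$ lies in $O$ and in the ellipsoid $x+\frac12r_0E_n(x)B_1$. Cover $F$ by finitely many balls $B_s(x)$, $x\in F$, and consider one of them.

Passing to a subsequence, we may assume $E_n(x)\to E$. Then $\|E\,D^2U_n\,E-I\|_{B_{2s}(x)}\le2\gamma$ for large $n$. After a linear change of the variable with the matrix $E$, the difference $v=U_n-U_k$ satisfies
$$a:D^2v=(\det E)^2(g_n-g_k),\qquad a=\int_0^1\cof D^2(U_k+\theta v)\,d\theta,$$
and the local norm of $a-I$ is at most $1/2$. By Lemma 1, $D^2U_n$ is a Cauchy sequence in $\B(B_s(x))$. Its limit must be $D^2U$, so the whole sequence converges.

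{\it Step 2. The radii $\varrho_n$ have a common positive lower bound on compact subsets of $O$.}

Take a ball $O_1\Subset O$ and let $d(x)$ be the distance to its boundary. Suppose that $\eps_n=\inf_{O_1}\varrho_n/d^{\,p}$ tends to zero along a subsequence. Choose $x_n\in O_1$ with $r_n\equiv\varrho_n(x_n)\le\frac32\eps_nd(x_n)^p$. Then $r_n\to0$, and $r_n|E_n(x_n)|=o(d(x_n))$ by (\ref{diam}).

Let $V_n(y)$ be the function $r_n^{-2}U_n(x_n+r_nE_n(x_n)y)$ less its tangent plane at $y=0$. By (a), the radius $\varrho$ for $V_n$ equals $\varrho_n/r_n$ at the corresponding point. Hence it equals 1 at the origin. By the choice of $x_n$, it is at least $1/2$ in any fixed ball $B_R$ for large $n$.

The determinant of $D^2V_n$ lies between $f_-/f_+$ and $f_+/f_-$. It tends to 1 in every $\B(B_R)$, by (a), the convergence of $g_n$, and (c) applied to their limit. Moreover, $0\le V_n<1$ in $B_1$, so (g) gives $V_n<2^k$ in $B_{\delta^{-k}}$. A subsequence of $V_n$ thus converges locally uniformly. By (e) and (f) the limit is a quadratic polynomial $V$.

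Step 1, applied to $V_n$, shows that $D^2V_n\to D^2V$ in $\B(B_2)$. As $D^2V_n(0)=I$, we have $D^2V=I$. The radius for $V_n$ at the origin is therefore at least 2 for large $n$, a contradiction.

Steps 1 and 2 together prove the lemma. $\square$

\section{Continuation to $t=1$}

Let $\E$ be the set of real solutions to the equations $M(\eta)=f_t$, $0\le t\le1$. In Subsections 5.1 and 5.2 we take $\eta_n\in\E$ corresponding to $t_n\to t$, and show that a subsequence converges in $\A_0$. Its limit solves $M(\eta)=f_t$. We write $U_n=|x|^2/2+u_n$ for the respective convex functions.

\subsection{Periodic data}

Choose periodic zero-mean potentials $u_n$. They are equi-Lipschitz because $U_n$ are convex, so a subsequence converges uniformly. By Lemma 2, $\eta_n$ converge in $\B(B_R)$ for every $R$.

Take $\chi\in C_0^\infty(B_R)$ whose translates by the periods sum to 1. If $g$ is periodic and $g'\in\B$ coincides with $g$ in $B_R$, the Fourier coefficients of $g$ are proportional to the values on $\Gamma$ of the transform of $\chi g'$. Since $\sup_\xi\sum_{\omega\in\Gamma}|\tilde\chi(\omega-\xi)|<\infty$, we obtain $\|g\|\le C\|g\|_{B_R}$. Hence $\eta_n$ converge in $\A_0$, and Theorem 1 is proved for periodic data.

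\subsection{Fourier integrals}

Put $O_R=\{|x|>R\}$. In case (I), $\|g\|_{O_R}\to0$ as $R\to\infty$ for $g\in\A_0$, since $C_0^\infty$ is dense in $\A_0$. By (a) and (b),
\begin{equation}
\|g\|\le C\big(\|g\|_{B_{2R}}+\|g\|_{O_R}\big)
\label{patch}\end{equation}
with $C$ independent of $R$. Note also that convex functions whose Hessians are uniformly bounded outside a fixed ball become locally uniformly bounded after subtraction of suitable affine functions.

We claim that, for each small $\eps>0$, the numbers $R_n=\inf\{R:\ \|H\eta_n\|_{O_R}\le\eps\}$ are bounded. Suppose that $R_n\to\infty$, and put $V_n(y)=R_n^{-2}U_n(R_ny)$. Then $\|D^2V_n-I\|_{O_r}\le\eps$ for $r>1$, and $\det D^2V_n\to1$ in $\B(O_r)$ for every $r>0$. Up to affine functions and a subsequence, $V_n$ converge locally uniformly. By (e) and (f) the limit is a quadratic polynomial $Q$ with $\det D^2Q=1$. By Lemma 2 and (d), $V_n$ converge to $Q$ together with two derivatives in $\B(\{1/5<|y|<4\})$. In particular, $|D^2Q-I|\le\eps$.

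Take $\chi\in C_0^\infty(B_{1/2})$ equal to 1 in $B_{1/4}$, and put
$$V_n'=V_n-\chi(V_n-Q),\qquad\zeta_n=\nabla^2V_n'-N.$$
The field $D^2V_n'-I$ is a Hessian with an integrable transform, so it equals $H\zeta_n$. We have $D^2V_n'\to D^2Q$ in $\B(B_4)$ and $V_n'=V_n$ in $O_{1/2}$. By (\ref{patch}) with $R=2$,
$$\|\zeta_n\|\le C\eps+o(1),\qquad\|M(\zeta_n)-1\|\to0.$$
For $\|\zeta\|\le1/2$, (\ref{form}) gives $\|M(\zeta)-1-\zeta\|\le e^{\|\zeta\|}-1-\|\zeta\|\le\|\zeta\|/2$. For small $\eps$ it follows that $\|\zeta_n\|\to0$. Thus $\|H\eta_n\|_{O_{R_n/2}}\to0$, contrary to the definition of $R_n$.

The claim shows that, up to affine functions, a subsequence of $U_n$ converges locally uniformly. By Lemma 2, $\eta_n$ converge in every $\B(B_R)$. By the claim and (\ref{patch}), $\limsup_{n,k}\|\eta_n-\eta_k\|\le C\eps$ for every small $\eps$. This proves Theorem 1 in case (I).

\subsection{Arbitrary frequencies: control of large scales}

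In the remainder of this section $\Gamma$ is arbitrary. We first obtain estimates in a norm weaker than that of $\A$, uniformly over $\E$, by a compactness method in the spirit of Avellaneda and Lin \cite{AL}. We then recover absolute convergence by analyticity.

Fix a real even $\psi\in C_0^\infty(B_2)$ equal to 1 in $B_1$. Let $L_j$ be the Fourier multiplier with the symbol $\psi(2^{-j}\omega)$, and
$$\Pi_j=L_j-L_{j-1},\qquad z_j(g)=\sup|\Pi_jg|,\qquad Z_J(g)=\sum_{j\le J}z_j(g).$$
Clearly,
\begin{equation}
Z_J(g)\le C\int_{0<|\omega|\le2^{J+1}}|\tilde g(\omega)|\,d\omega.
\label{tail}\end{equation}

Split $\zeta\in\A_0$ into the blocks $\Pi_l\zeta$, $l\le0$, and the block $(I-L_0)\zeta$, to which we assign the index $l=1$. Put $y_l(\zeta)=z_l(\zeta)$ for $l\le0$ and $y_1(\zeta)=\sup|H\zeta|+Z_0(\zeta)$. By Bernstein's inequalities, the $l$-th block has a potential bounded by $C4^{-l}y_l$, whose Hessian is bounded by $Cy_l$.

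Consider $M_m$ evaluated on blocks with indices $l_1,\dots,l_m$, and let $l$ be the largest of them. Apply (\ref{div}), taking for $v_1$ the potential of the block with index $l$. We find that $z_j\le C4^{j-l}\prod y_{l_n}$. If $l\le0$, then also $z_j=0$ for $j>l+C$. Summing, we obtain for $J\le0$
\begin{equation}
Z_J\big(M_m(\zeta_1,\dots,\zeta_m)\big)\le C\sum_{l_1,\dots,l_m\le1}\min\big(1,4^{J-\max l_n}\big)\prod_{n=1}^my_{l_n}(\zeta_n).
\label{multi}\end{equation}
The constant does not depend on $\Gamma$.

\medskip
{\bf Lemma 3.} {\em As $J\to-\infty$, $Z_J(\eta)\to0$ uniformly in $\eta\in\E$. For every $R$, the set of all translates of $H\eta$, $\eta\in\E$, is precompact in $\B(B_R)$.}

\medskip
{\it Proof.} We begin with an observation. Suppose that $U$ is convex and $Z_0(\eta)\le1$. Take a Schwartz function $\varphi\ge0$, positive on the closed unit ball, whose transform is supported in $B_1$. Then $\varphi*\nabla^2U=\varphi*(N+L_0\eta)\le C$. The integrals of $\nabla^2U\ge0$ over unit balls are thus uniformly bounded. For a convex function, the oscillation of the gradient in $B_1(x)$ is at most $C\int_{B_3(x)}\nabla^2U$. Hence
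\begin{equation}
|\nabla U(x)-\nabla U(x')|\le C(1+|x-x'|).
\label{lip}\end{equation}

Suppose that the first assertion fails. For an arbitrarily small $\eps>0$ there are then $\eta_n\in\E$ and $J_n\to-\infty$ with $Z_{J_n}(\eta_n)\le\eps<Z_{J_n+1}(\eta_n)$. Rescale the variable so that $J_n$ becomes $0$, and denote the rescaled right-hand sides by $g_n$. By (\ref{tail}), $Z_J(g_n)\to0$ for each fixed $J$.

Take any points $x_n$. By (\ref{lip}), the functions $U_n(x_n+\cdot)$, less their tangent planes at the origin, are bounded by $C(1+|x|^2)$, and a subsequence converges locally uniformly. Since $g_n(x_n+\cdot)\to1$ weakly, the limit is quadratic by (e) and (f). The operators $I-L_0$ and $\Pi_j$ annihilate polynomials. As $x_n$ are arbitrary, we conclude that
$$w_n\equiv(I-L_0)U_n\to0\ \mbox{ uniformly},\qquad z_j(\eta_n)\to0\ \mbox{ for each }j.$$
In particular, $Z_{-1}(\eta_n)\to\eps$.

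The Hessian of $U_n-w_n$ is $I+HL_0\eta_n$, and it differs from $I$ by at most $C\eps$. For $0\le s\le1$ the functions $V=U_n-sw_n$ are therefore convex and satisfy (\ref{lip}). We have
$$g_n-M(L_0\eta_n)=\sum_{j,k}\partial_j\partial_k(a^n_{jk}w_n),\qquad a^n=\int_0^1\cof D^2(U_n-sw_n)\,ds.$$
Now $|\cof D^2V|\le\det(I+D^2V)$. The integral of the latter over a unit ball is the volume of the image of this ball under $x\mapsto x+\nabla V$, and it is bounded by (\ref{lip}). Consequently,
$$z_j\big(g_n-M(L_0\eta_n)\big)\le C4^j\sup|w_n|\qquad\mbox{for }j\le0.$$

Finally, $\sum_ly_l(L_0\eta_n)\le C\eps$. By (\ref{form}) and (\ref{multi}),
$$Z_{-1}(\eta_n)=Z_{-1}(L_0\eta_n)\le Z_0(g_n)+C\sup|w_n|+C\eps^2=C\eps^2+o(1).$$
For small $\eps$ this contradicts $Z_{-1}(\eta_n)\to\eps$.

By the first assertion and a fixed rescaling, (\ref{lip}) holds uniformly over $\E$. The translates of the functions $U$ are thus precompact in the locally uniform topology, up to affine functions. The translates of all $f_t$ are precompact in every $\B(B_R)$, because $\|(I-L_J)f\|$ is small for large $J$ and all derivatives of $L_Jf$ are bounded. The second assertion now follows from Lemma 2. $\square$

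\subsection{A uniform estimate for the linearised operator}

Introduce in $\A_0$ the translation-invariant norms
$$\|g\|_*=Z_0(g)+\sup_x\|g\|_{B_1(x)},\qquad\|\zeta\|_{**}=Z_0(\zeta)+\sup_x\|H\zeta\|_{B_1(x)}.$$
Both are bounded by $C\|\cdot\|$. Since $M_m$ is a pointwise multilinear function of the Hessians, (\ref{multi}) gives
\begin{equation}
\|M_m(\zeta_1,\dots,\zeta_m)\|_*\le C\prod_{n=1}^m\|\zeta_n\|_{**}.
\label{alg}\end{equation}

{\bf Lemma 4.} {\em There is $C_0$ such that, for all $\eta\in\E$ and $\zeta\in\A_0$,}
\begin{equation}
\|\eta\|_{**}\le C_0,\qquad\|\zeta\|_{**}\le C_0\|T_\eta\zeta\|_*.
\label{unif}\end{equation}

{\it Proof.} The first bound follows from Lemma 3. It implies that the fields $a=\cof(I+H\eta)$ have common ellipticity constants. By the De Giorgi--Nash theorem \cite[Theorem 8.22]{GT}, there is $\theta\in(1,2)$, depending only on these constants and $N$, with the following property. Any weak solution to ${\rm div}(a\nabla v)=0$ in $\R^N$ that is $O(|x|^{2-\theta})$ at infinity is constant.

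Suppose that the second bound fails. Then there are $\eta_n\in\E$ and real $\zeta_n$ with $\|\zeta_n\|_{**}=1$ and $\|T_{\eta_n}\zeta_n\|_*\le1/n$. We have
$$\zeta_n=T_{\eta_n}\zeta_n-\sum_{m=2}^NmM_m(\zeta_n,\eta_n,\dots,\eta_n).$$
Given $\eps>0$, Lemma 3 provides $J_0\le0$ such that $Z_{J_0}\le\eps$ on $\E$. In (\ref{multi}) separate the terms with $l_2\le J_0$ from those with $l_2>J_0$. For $J\le0$ this yields
$$Z_J(\zeta_n)\le\frac1n+C4^{J-J_0}+C\eps\sum_{l\le1}\min(1,4^{J-l})\,y_l(\zeta_n).$$
Let $\mu_n=\sup_{J\le0}Z_J(\zeta_n)/(2^{\theta J}+1/n)$, which is finite. As $\theta<2$, the last sum is at most $C(\mu_n+1)(2^{\theta J}+1/n)$. Hence $\mu_n\le1+C4^{-J_0}+C\eps(\mu_n+1)$, with $C$ independent of $\eps$. Fixing a small $\eps$, we obtain
\begin{equation}
Z_J(\zeta_n)\le C(2^{\theta J}+1/n),\qquad J\le0.
\label{decay}\end{equation}

Take any points $x_n$ and shift the origin to $x_n$. Let $v_n$ be the potential of $\zeta_n$ that vanishes there together with its gradient. Since $|D^2v_n|\le1$, along a subsequence $v_n\to v$ in $C^1_{\rm loc}$ and $D^2v_n\to D^2v$ weakly-$*$. By Lemma 3 we may also assume that the cofactor matrices $a_n$ converge to a field $a$ in every $\B(B_R)$. This field is divergence-free, and ${\rm div}(a\nabla v)=a:D^2v=0$.

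By (\ref{decay}), $|L_jD^2v|\le C2^{\theta j}$ for $j\le0$. Hence $|\Pi_jv|\le C2^{(\theta-2)j}$ and $|\nabla\Pi_jv|\le C2^{(\theta-1)j}$, and $v$ differs by an affine function from
$$v'=(I-L_0)v+\sum_{j\le0}\big(\Pi_jv-(\Pi_jv)(0)\big).$$
The first term is bounded. For $|x|\ge1$ the sum is at most
$$C\sum_{j\le0}\min\big(2^{(\theta-2)j},|x|2^{(\theta-1)j}\big)\le C|x|^{2-\theta}.$$
As $a$ is divergence-free, $v'$ solves the same equation as $v$, and so it is constant. Thus $v$ is affine, i.e., $v=0$.

By (c), Lemma 1 applies to $v_n$ in a small ball around any point, after the linear change of the variable that turns the value of $a$ at this point into $I$. It gives $\|D^2v_n\|_{B_1}\to0$. Since $x_n$ are arbitrary, $\sup_x\|H\zeta_n\|_{B_1(x)}\to0$. In particular $z_j(\zeta_n)\to0$ for each $j$, and (\ref{decay}) then gives $Z_0(\zeta_n)\to0$. This contradicts $\|\zeta_n\|_{**}=1$. $\square$

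\subsection{Absolute convergence of the Fourier series}

We show that there is $r_*>0$, depending only on $N$ and $C_0$, with the following property: if $M(\eta)=f_{t'}$ is solvable and $\|f_t-f_{t'}\|<r_*$, then $M(\eta)=f_t$ is solvable. Finitely many such steps lead from $t=0$ to $t=1$. The argument is a nonlinear counterpart of Newman's.

Approximate the solution for $f_{t'}$ by a real zero-mean trigonometric polynomial $\eta^0$. By (\ref{alg}) and Theorem 2, a sufficiently close approximation has these properties: $T_{\eta^0}$ is invertible in $\A_0$; the bounds (\ref{unif}) hold for $\eta^0$ with the constant $2C_0$; and $g=f_t-M(\eta^0)$ satisfies $\|g\|<2r_*$.

Let $\kappa_1,\dots,\kappa_d$ be a basis over $\mathbb Z$ of the group generated by the frequencies of $\eta^0$. Put $\kappa x=(\kappa_1\cdot x,\dots,\kappa_d\cdot x)$. Then $\eta^0(x)=F(\kappa x)$ for a trigonometric polynomial $F$ on the $d$-dimensional torus. Define
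$$\eta^\vartheta(x)=F(\kappa x+\vartheta),\qquad\vartheta\in\mathbb C^d.$$
By Kronecker's theorem, for real $\vartheta$ the function $\eta^\vartheta$ is a limit in $\A$ of translates of $\eta^0$. All our norms are translation-invariant. Hence there is $\sigma>0$, depending on $\eta^0$, such that in the strip $|{\rm Im}\,\vartheta|\le\sigma$ the operator $T^\vartheta=T_{\eta^\vartheta}$ is invertible in $\A_0$, and (\ref{unif}) holds for $\eta^\vartheta$ with the constant $3C_0$.

Write
$$M(\eta^\vartheta+\zeta)=M(\eta^\vartheta)+T^\vartheta\zeta+\sum_{m=2}^NQ^\vartheta_m(\zeta,\dots,\zeta),$$
where $Q_m^\vartheta$ are symmetric multilinear maps. Define bounded $p$-linear maps in $\A_0$ by $\Phi_1^\vartheta=(T^\vartheta)^{-1}$ and
$$\Phi^\vartheta_p=-(T^\vartheta)^{-1}\sum_{m=2}^N\ \sum_{p_1+\dots+p_m=p}Q^\vartheta_m(\Phi^\vartheta_{p_1},\dots,\Phi^\vartheta_{p_m}),$$
where the arguments are distributed in consecutive groups. If the series
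\begin{equation}
\zeta=\sum_{p\ge1}\Phi_p^0(g,\dots,g)
\label{series}\end{equation}
converges absolutely in $\A_0$, then $\eta^0+\zeta$ is a real solution to $M(\eta)=f_t$.

By (\ref{alg}) and (\ref{unif}), the recurrence is majorised by that for the Taylor coefficients of the solution $y(s)$, $y(0)=0$, to $y=C(s+y^2+\dots+y^N)$. This solution is analytic near $s=0$. Therefore,
$$\|\Phi_p^\vartheta(g_1,\dots,g_p)\|_{**}\le C_1^p\prod_{n=1}^p\|g_n\|,$$
where {\it $C_1$ depends only on $N$ and $C_0$}, and not on $\eta^0$, $d$ or $\sigma$.

Take $g_n=e^{i\omega^n\cdot x}$ with $\omega^n\in\Gamma\setminus\{0\}$. Let $h(\vartheta)$ be the value of $\Phi_p^\vartheta(g_1,\dots,g_p)$ at $x=0$. The function $h$ is periodic, holomorphic in the strip, and bounded there by $NC_1^p$. Its Fourier coefficient with the index $k\in\mathbb Z^d$ is thus at most $NC_1^pe^{-\sigma|k|}$. The recurrence commutes with translations, whence
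$$\Phi_p^0(g_1,\dots,g_p)(x)=e^{i(\omega^1+\dots+\omega^p)\cdot x}\,h(\kappa x).$$
The Wiener norm of this function is at most $C(d,\sigma)C_1^p$. Expanding $g$ in plane waves, we obtain
$$\|\Phi^0_p(g,\dots,g)\|\le C(d,\sigma)\,(C_1\|g\|)^p.$$
The factor $C(d,\sigma)$ may be large, but it does not depend on $p$. Hence (\ref{series}) converges absolutely for $r_*=1/(2C_1)$. The proof of Theorem 1 is complete.

\section{Computation of a solution}

\subsection{A solver with continuation in the r.h.s.}

Let $P_n$ be the cut-offs to an increasing sequence of sets that are symmetric about the origin and exhaust all frequencies. We put $P_\infty=I$. Choose a step $\tau$, a momentum coefficient $\beta$ \cite{Pol} and a length $K_0$ of the continuation stage. Starting from $\eta_{-1}=\eta_0=0$, iterate
\begin{equation}
\eta_{K+1}=\eta_K-\tau P_n\big(M(\eta_K)-f_{t_K}\big)+\beta(\eta_K-\eta_{K-1}),\qquad t_K=\min(1,K/K_0).
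\label{iter}\end{equation}
A step requires one inversion of the Laplacian and one evaluation of the determinant of the Hessian. For periodic data and a finite set of frequencies, $P_nM$ is the dealiased pseudospectral discretisation used in \cite{ZPF}.

By Theorem 1, the solution $\eta(t)$ to $M(\eta)=f_t$ is analytic in $t\in[0,1]$. Let $[\lambda,\Lambda]\subset(0,\infty)$ contain the eigenvalues of $\cof(I+H\eta(t))$ for all $x$ and $t$. Suppose that
\begin{equation}
0\le\beta<1,\qquad0<\tau<2(1+\beta)/\Lambda.
\label{par}\end{equation}
Denote by $q_*$ the largest modulus of a root of
$$r^2-(1+\beta-\tau s)r+\beta=0,\qquad\lambda\le s\le\Lambda.$$
Conditions (\ref{par}) ensure that $q_*<1$.

\medskip
{\bf Theorem 3.} {\em Let $f$ be as in Theorem 1 and let $\eta$ be the solution. Assume (\ref{par}) and let $q_*<q<1$. There are $C$, $n_*$ and $K_*$ such that, for all $n_*\le n\le\infty$ and $K_0\ge K_*$:

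$1^\circ$. The truncated equation $P_n(M(\zeta)-f)=0$ has a real solution $\eta^{(n)}\in P_n\A_0$ satisfying
$$\|\eta^{(n)}-\eta\|\le C\|(I-P_n)\eta\|.$$

$2^\circ$. Iterations (\ref{iter}) converge to this solution:}
$$\|\eta_K-\eta^{(n)}\|\le Cq^{K-K_0}\qquad\mbox{for }K\ge K_0.$$

{\it Proof.} Put $T_t=T_{\eta(t)}$ and $\eps_n=\max_t\|(I-P_n)\eta(t)\|$. The curve $\eta(t)$ is compact, so $\eps_n\to0$. By Theorem 2 and the continuity of $T_t$, the operators $(P_nT_t-z)^{-1}$ are bounded uniformly in $n$, in $t$, and in $z$ ranging over a compact set disjoint from $[\lambda,\Lambda]$.

Consider in $P_n\A_0$ the map
$$\Psi(\zeta)=\zeta-(P_nT_t)^{-1}P_n\big(M(\zeta)-f_t\big).$$
Its derivative $(P_nT_t)^{-1}P_n(T_t-T_\zeta)$ has norm at most $1/2$ when $\|\zeta-\eta(t)\|$ is below a constant independent of $n$ and $t$. Also, $\Psi$ displaces $P_n\eta(t)$ by at most $C\|(I-P_n)\eta(t)\|$. For large $n$ it therefore has a real fixed point $\eta^{(n)}(t)$ with
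$$\|\eta^{(n)}(t)-\eta(t)\|\le C\|(I-P_n)\eta(t)\|.$$
This proves $1^\circ$. For $t'$ close to $t$, the same map displaces $\eta^{(n)}(t')$ by at most $C|t-t'|$. Hence $\eta^{(n)}(t)$ is Lipschitz in $t$, uniformly in $n$.

Introduce the operator
$${\cal G}_t(\zeta,\zeta')=\big((1+\beta)\zeta-\tau P_nT_t\zeta-\beta\zeta',\ \zeta\big).$$
Eliminating $\zeta'$ reduces the inversion of ${\cal G}_t-r$ to that of $P_nT_t-z$ with $z=(1+\beta-r-\beta/r)/\tau$. If $|r|>q_*$, then $z\notin[\lambda,\Lambda]$. Cauchy's formula on a circle of radius between $q_*$ and $q$ provides an integer $k$ such that $\|{\cal G}_t^k\|\le q^k/2$ for all $t$ and $n$.

Let
$$e_K=\|\eta_K-\eta^{(n)}(t_K)\|+\|\eta_{K-1}-\eta^{(n)}(t_K)\|,$$
so that $e_0=0$. Linearise $k$ consecutive steps of (\ref{iter}) about $\eta^{(n)}(t_K)$. The derivative of $M$ at this point differs from $T_{t_K}$ by $O(\eps_n)$. For $e_K\le1$ we thus obtain
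$$e_{K+k}\le\tfrac12q^ke_K+C_2\big(e_K^2+\eps_ne_K+t_{K+k}-t_K\big),$$
where $C_2$ is independent of $n$, $K$ and $K_0$. Choose $e_*\le1$, $n_*$ and $K_*$ so that
$$C_2e_*\le q^k/4,\qquad C_2\eps_{n_*}\le q^k/4,\qquad C_2k/K_*\le(1-q^k)e_*.$$
By induction, $e_K\le e_*$ for all multiples $K$ of $k$. For those with $K\ge K_0$ the increment of $t$ vanishes, and $e_{K+k}\le q^ke_K$. Intermediate steps increase the error by at most a bounded factor. $\square$

\subsection{The rate of convergence and the threshold of instability}

For $\beta=0$ and $\tau=2/(\Lambda+\lambda)$ we have $q_*=(\Lambda-\lambda)/(\Lambda+\lambda)$. The limiting parameters of the Chebyshev method are
$$\tau=\frac4{(\sqrt\Lambda+\sqrt\lambda)^2},\qquad\beta=\left(\frac{\sqrt\Lambda-\sqrt\lambda}{\sqrt\Lambda+\sqrt\lambda}\right)^2.$$
They satisfy (\ref{par}) and give
$$q_*=\frac{\sqrt\Lambda-\sqrt\lambda}{\sqrt\Lambda+\sqrt\lambda}.$$
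It was asked in \cite{ZPF} whether Chebyshev techniques can accelerate the iterations. For (\ref{iter}) they can, by the same amount as for a symmetric linear system.

Now let $[\lambda_1,\Lambda_1]$ be the range of the eigenvalues of the cofactor matrix at $t=1$. By statement $2^\circ$ of Theorem 2, the spectral radius of the linearised untruncated iteration at the solution is exactly the number $q_*$ computed for this interval. The iteration for which convergence was proved in \cite{ZPF} corresponds to $\tau=1$, $\beta=0$ and no continuation. It is therefore linearly unstable if and only if $\Lambda_1>2$. Since $\det\cof D^2U=f^{N-1}$, this happens whenever $\sup f>2^{N/(N-1)}$, i.e., $\sup f>2\sqrt2$ for $N=3$. For data of high contrast, that iteration has to be modified.

\section{Concluding remarks}

We have proved an analogue of Wiener's lemma for the MAE. In the Wiener algebra, the equation has a uniformly convex solution precisely when the r.h.s.\ has a positive infimum. The solution is the limit of the explicit iterations (\ref{iter}), and the truncation error is within a constant factor of the best approximation error. The results apply in even as well as odd dimensions. They cover, in particular, any periodised sum of Gaussian mass distributions, such as the cosmological test problem of \cite{ZPF}, whatever its contrast.

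The constants $\Lambda$, $n_*$ and $K_*$ are obtained by compactness, and we give no explicit bounds for them. Theorem 3 concerns the iteration (\ref{iter}), and not the algorithms of \cite{ZPF} with polynomial preconditioning, whose convergence remains open. No computations have been performed.

Several other questions remain. How do these constants grow with the contrast of smooth data? Does Theorem 1 hold when $f$ is the sum of an almost periodic and a decaying part? Does Theorem 3 survive if dealiasing is omitted? Which function algebra should replace $\A$ in a bounded domain?

\end{document}
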